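\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\QD}{\mathcal{Q}}
\newcommand{\UE}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\thu}{\mu_{\mathrm{TH}}}
\newcommand{\hol}{\mu_{\mathrm{hol}}}
\newcommand{\holbar}{\bar\mu_{\mathrm{hol}}}
\newcommand{\Ball}[1]{\mathcal{B}_{#1}(x)}
\newcommand{\Sph}[1]{\mathcal{S}_{#1}(x)}
\newcommand{\Ann}[1]{\mathcal{A}_{#1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vis}{Vis}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
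\numberwithin{equation}{section}

\begin{document}

\title[Statistical hyperbolicity via extremal length]{Statistical hyperbolicity in Teichm\"uller space via extremal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowdall, Duchin and Masur proved that the mean distance between two points of a Teichm\"uller ball of radius $r$ is asymptotic to $2r$. We give a short proof based on Minsky's inequality and the product structure of the Masur--Veech measure. It uses no curve complexes, distance formulas, random walks or volume asymptotics. It also shows that the distance is $2r-O(1)$ in probability, and it applies to every invariant measure of Lebesgue class that gives moduli space finite volume. The same tools recover their two theorems on thin triangles.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\ge2$ and $\T$ is its Teichm\"uller space, a manifold of dimension $h=6g-6$ carrying the Teichm\"uller metric $d$. This metric is not Gromov hyperbolic \cite{MW}, and its thin parts resemble products \cite{Min96}. Duchin, Leli\`evre and Mooney \cite{DLM} proposed a test for negative curvature that overlooks rare behavior. One samples two points within distance $r$ of a basepoint and asks whether their expected distance is asymptotic to $2r$, the most that the triangle inequality allows. The main theorem of Dowdall, Duchin and Masur \cite[Theorem B]{DDM} says that $\T$ passes this test for several natural measures. Our goal is a short proof of that theorem.

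The measures are of two kinds. Call a Borel measure on $\T$ \emph{admissible} if it is invariant under the mapping class group, has the same null sets as Lebesgue measure, and gives moduli space finite volume. The Hausdorff measure $\eta$ and the holonomy measure $\m$ are admissible. A \emph{visual measure} is obtained by flowing a measure on the sphere of directions at a point $x$ radially outward. The two standard ones, $\vis(\nu_x)$ and $\vis(s_x)$, are rotation-invariant. These measures are described in \S\ref{s:measures}. We write $\Ball r$ and $\Sph r$ for the closed ball and the sphere of radius $r$ about $x$.

\begin{mainthm}\label{thm:balls}
Let $x\in\T$, and let $\mu$ be an admissible measure or a rotation-invariant visual measure based at $x$. For each $\epsilon>0$ there is $M$ such that, for all $r\ge1$,
\[(\mu\times\mu)\bigl\{(y,z)\in\Ball r^2: d(y,z)<2r-M\bigr\}\le\epsilon\,\mu(\Ball r)^2.\]
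In particular,
\[\lim_{r\to\infty}\frac1r\,\frac{1}{\mu(\Ball r)^2}\int_{\Ball r\times\Ball r}d(y,z)\,d\mu(y)\,d\mu(z)=2.\]
\end{mainthm}

The limit, for $\eta$, $\m$, $\vis(\nu_x)$ and $\vis(s_x)$, is \cite[Theorem B]{DDM}. The version for spheres \cite[Theorem C]{DDM} has the same proof.

\begin{mainthm}\label{thm:spheres}
Both conclusions of Theorem~\ref{thm:balls} hold with $\Sph r$ in place of $\Ball r$ and $\vis_r(\kappa)$ in place of $\mu$, for any rotation-invariant measure $\kappa$ on the directions at $x$.
\end{mainthm}

In \cite{DDM} these results are deduced from the following criterion for thinness \cite[Theorem A]{DDM}, which extends a theorem of Rafi \cite{Ra}. We do not need it for Theorems~\ref{thm:balls} and~\ref{thm:spheres}, but our tools prove it quickly. A point of $\T$ is \emph{$\epsilon$--thick} if it has no closed hyperbolic geodesic shorter than $\epsilon$.

\begin{mainthm}\label{thm:thin}
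Given $\epsilon>0$ and $0<\theta\le1$, there are $C$ and $L$ with the following property. Suppose that a subsegment $I$ of a geodesic $[x,y]$ has length at least $L$ and that its $\epsilon$--thick points make up proportion at least $\theta$ of it. Then, for every $z\in\T$, some point of $I$ is within $C$ of $[x,z]\cup[y,z]$.
\end{mainthm}

We also recover \cite[Theorem D]{DDM}. Let $\Theta_\delta(x,y,z)$ be the fraction of the perimeter of the triangle $xyz$ consisting of points within $\delta$ of the other two sides.

\begin{mainthm}\label{thm:expthin}
For every admissible $\mu$, every $x\in\T$ and every $\sigma>0$, there is $\delta$ with
\[\liminf_{r\to\infty}\frac{1}{\mu(\Ball r)^2}\int_{\Ball r\times\Ball r}\Theta_\delta(x,y,z)\,d\mu(y)\,d\mu(z)\ge1-\sigma.\]
\end{mainthm}

The proof of Theorem~\ref{thm:balls} in \cite{DDM} shows that a typical geodesic $[y,z]$ returns close to $x$. It uses the curve complex and Rafi's distance formula, together with thickness statistics drawn from ergodicity, the volume asymptotics of \cite{ABEM} and the random walks of \cite{EM}. Azemar, Gadre and Jeffreys \cite{AGJ} carried that scheme over to harmonic measures. Han and Yang \cite{HY} treated counting measure on an orbit, using contracting elements and a growth gap.

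Our proof of Theorem~\ref{thm:balls} never examines $[y,z]$, and it makes no distinction between thick and thin. The segments $[x,y]$ and $[x,z]$ determine measured foliations $F_y$ and $F_z$, and Minsky's inequality gives
\[d(y,z)\ge d(x,y)+d(x,z)+\log i(F_y,F_z).\]
This is an elementary, one-sided form of Miyachi's relation between Gromov products and intersection numbers \cite[Theorem 1 and Corollary 1]{Miy}, and we claim no novelty for it. For visual measures it is almost the whole proof.

The main point is the treatment of admissible measures. We lift $\mu$ to the space of quadratic differentials by multiplying it by Thurston measure. A definite part of the fiber over each point at distance about $r$ from $x$ flows back, in time $r$, into one fixed compact set. The part lying over ``bad'' points flows back into a set of small Masur--Veech measure. The flow preserves that measure, and two equivalent finite measures have the same small sets, so bad points are rare.

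This argument is in the spirit of Sullivan's shadow lemma \cite{Su} and of the use of product structure by Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}. From the latter paper we take two basic facts about the Hubbard--Masur map, stated in \S\ref{s:thurston}, and none of the counting or volume theorems. No result of \cite{DDM} is used. Theorems~\ref{thm:balls} and~\ref{thm:spheres} are proved in \S\S\ref{s:geometry}--\ref{s:hyp}, and Theorems~\ref{thm:thin} and~\ref{thm:expthin} in \S\ref{s:thin}.

\section{Background}

\subsection{Quadratic differentials and foliations}
Let $\pi\colon\QD\to\T$ be the bundle of nonzero holomorphic quadratic differentials and let $\|q\|$ be the area of $q$. We write $\QD^1$ and $\QD^{\le1}$ for the loci $\|q\|=1$ and $\|q\|\le1$, and $\QD^1(x)$ for the fiber of $\QD^1$ over $x$. Let $\MF$ be the space of measured foliations, including $0$, with its continuous intersection pairing $i$. A pair $(V,H)$ \emph{fills} if $i(V,G)+i(H,G)>0$ for all $G\neq0$. Each $q\in\QD$ has a vertical foliation $V(q)$ and a horizontal foliation $H(q)$. These give two systems of coordinates on $\QD$.
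\begin{itemize}
\item (Hubbard--Masur \cite{HM}) The map $q\mapsto(\pi(q),H(q))$ is a homeomorphism onto $\T\times(\MF\setminus\{0\})$. We write $q_z(H)$ for the differential on $z$ with horizontal foliation $H$.
\item (Gardiner--Masur \cite{GM}) The map $q\mapsto(V(q),H(q))$ is a homeomorphism onto the set of filling pairs, and $\|q\|=i(V(q),H(q))$. We write $q=(V,H)$.
\end{itemize}
The Teichm\"uller flow is $g_t(V,H)=(e^tV,e^{-t}H)$. The paths $t\mapsto\pi(g_tq)$ are the unit speed geodesics of $\T$, and any two points are joined by a unique geodesic.

Fix a torsion-free subgroup $\Gamma$ of finite index in the mapping class group $\Mod(S)$. It acts freely and properly discontinuously on $\T$ and $\QD$, and it commutes with $g_t$.

\subsection{Extremal length}
Put $|F|_z=\Ext_z(F)^{1/2}$. This function is continuous on $\T\times\MF$, homogeneous of degree one in $F$, and positive for $F\ne0$. Thus $\{F:|F|_z\le1\}$ is compact. We use three standard properties:
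\begin{gather}
|V(q)|_{\pi(g_tq)}=e^{-t}\|q\|^{1/2},\qquad |H(q)|_{\pi(g_tq)}=e^{t}\|q\|^{1/2},\label{eq:flow}\\
|F|_y\le e^{d(y,z)}|F|_z,\label{eq:lip}\\
i(F,G)\le|F|_z\,|G|_z.\label{eq:minsky}
\end{gather}
For the first two see \cite{Ke,GM}. The third is Minsky's inequality \cite[Lemma 5.1]{Min93}.

\subsection{Thurston measure}\label{s:thurston}
The Thurston measure $\thu$ on $\MF$ is locally finite and $\Mod(S)$--invariant. It is Lebesgue measure in train track charts, so $\thu(tE)=t^h\thu(E)$. The \emph{Masur--Veech measure} $\hol$ on $\QD$ is $\thu\times\thu$ in the coordinates $(V,H)$. It lies in the Lebesgue class, it is invariant under $\Mod(S)$, the flow and rotations, and it gives $\QD^{\le1}/\Gamma$ finite volume \cite{Mas82,Ve}. The \emph{holonomy measure} on $\T$ is $\m=\pi_*(\hol|_{\QD^{\le1}})$. We need two facts from \cite[\S2.3]{ABEM}.
\begin{enumerate}
\item[(H1)] In the coordinates $(z,H)$, the measures $\hol$ and $\m\times\thu$ have the same null sets.
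\item[(H2)] The function $\Lambda(z)=\thu\{F:|F|_z\le1\}$ is bounded on $\T$.
\end{enumerate}
The first reflects the smoothness of the Hubbard--Masur map and its inverse away from differentials with multiple zeros. As for the second, Dumas and Mirzakhani showed that $\Lambda$ is even constant \cite{Du}.

\subsection{Unique ergodicity}\label{s:ue}
Call $F\ne0$ \emph{uniquely ergodic} if the only solutions of $i(F,G)=0$ are the multiples of $F$. This is equivalent to the usual condition that $F$ be arational with a unique transverse measure up to scale \cite{Re}. The definition shows at once that
\begin{equation}\label{eq:fill}
\text{if $F$ is uniquely ergodic and $i(F,G)>0$, then $F$ and $G$ fill.}
\end{equation}
Almost every foliation is uniquely ergodic \cite{Mas82,Ve}. In \S\ref{s:thin} we also use Masur's criterion \cite{Mas92}: if $g_tq$ returns to a compact subset of $\QD/\Gamma$ at arbitrarily large positive times, then $V(q)$ is uniquely ergodic. The same holds for $H(q)$ and negative times.

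\section{The geometry of intersection numbers}\label{s:geometry}

Fix a basepoint $x$, and call $F$ a \emph{unit foliation} if $|F|_x=1$. Any $y\in\T$ can be written as $\pi(g_tq)$ with $q\in\QD^1(x)$ and $t=d(x,y)$. We call $F_y=V(q)$ the \emph{direction} of $y$ at $x$; when $y=x$, any choice will do. By \eqref{eq:flow}, $F_y$ is a unit foliation and $|F_y|_y=e^{-d(x,y)}$.

\begin{lemma}[Distance from intersection]\label{lem:distance}
For all $y,z\in\T$ and $G\in\MF$,
\begin{enumerate}
\item[(a)] $|G|_z\ge e^{d(x,z)}\,i(F_z,G)$;
\item[(b)] $e^{d(y,z)}\ge e^{d(x,y)}\,|F_y|_z\ge e^{d(x,y)+d(x,z)}\,i(F_y,F_z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \eqref{eq:minsky} applied to $F_z$ and $G$ at $z$. For (b), the inequality \eqref{eq:lip} gives $|F_y|_z\le e^{d(y,z)}e^{-d(x,y)}$. Now apply (a) with $G=F_y$.
\end{proof}

\begin{lemma}[Small intersection is rare]\label{lem:rare}
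Let $\lambda$ be a finite measure on $\MF$ such that $\lambda\{G:i(F,G)=0\}=0$ for every $F\ne0$. Then the bounded function
\[\phi_\lambda(a)=\sup_{|F|_x=1}\lambda\{G:i(F,G)\le a\}\]
tends to $0$ as $a\to0$.
\end{lemma}
\begin{proof}
Otherwise there are $\epsilon>0$, numbers $a_n\to0$ and unit foliations $F_n\to F$ such that each set $\{G:i(F_n,G)\le a_n\}$ has measure at least $\epsilon$. Since $\lambda$ is finite, the foliations $G$ lying in infinitely many of these sets also have measure at least $\epsilon$. They all satisfy $i(F,G)=0$, a contradiction.
\end{proof}

The lemma applies to the restriction of $\thu$ to the compact set
\[D=\{G\in\MF:|G|_x\le1\},\]
because a uniquely ergodic $G$ with $i(F,G)=0$ lies on the ray through $F$, which is a null set. For this measure we write simply $\phi$.

\section{Comparing measures}\label{s:measures}

\subsection{Visual measures}
Let $\kappa$ be a finite nonzero measure on $\QD^1(x)$. The visual measure $\vis_t(\kappa)$ on $\Sph t$ is the image of $e^{ht}\kappa$ under $q\mapsto\pi(g_tq)$, and $\vis(\kappa)=\int_0^\infty\vis_t(\kappa)\,dt$. We call these \emph{rotation-invariant} if $\kappa$ is invariant under $q\mapsto e^{i\theta}q$. The standard choices for $\kappa$ are the cone measure $\nu_x$ induced by Lebesgue measure on the vector space of differentials on $x$, and the conditional measure $s_x$ of $\hol$. Both are rotation-invariant, since rotations preserve Lebesgue measure and $\hol$.

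\subsection{Admissible measures}
The measure $\m$ is admissible by \S\ref{s:thurston}. By McMullen \cite[Theorem 1.1]{Mc}, the Teichm\"uller metric is bi-Lipschitz to an invariant K\"ahler metric in which moduli space has finite volume. The $h$--dimensional Hausdorff measure $\eta$ is therefore within constant factors of the K\"ahler volume, so it is admissible. The same comparison applies to the Busemann, Holmes--Thompson and symplectic measures of \cite{DDM}, whose densities are computed from the volumes of unit balls in the tangent or cotangent spaces. Weil--Petersson volume is a further example.

\subsection{Lifting to quadratic differentials}
Given an admissible $\mu$, define a $\Gamma$--invariant measure $\omega$ on $\QD$ by
\[\omega(E)=\int_\T\thu\{H:q_z(H)\in E\}\,d\mu(z).\]
The flow need not preserve $\omega$, but the following substitute is enough.

\begin{lemma}[Comparison along the flow]\label{lem:compare}
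Let $K\subset\QD^{\le1}$ be compact. Then $\sup_t\omega(g_tK)<\infty$. Moreover, for each $\epsilon>0$ there is $\delta>0$ such that, for all Borel sets $E\subset K$ and all $t\in\R$,
\[\hol(E)<\delta\implies\omega(g_tE)<\epsilon,\qquad\omega(g_tE)<\delta\implies\hol(E)<\epsilon.\]
\end{lemma}
\begin{proof}
Let $\bar\omega$ and $\holbar$ be the induced measures on $\QD^{\le1}/\Gamma$. They have the same null sets by (H1). Both are finite: the total mass of $\bar\omega$ is $\int_{\T/\Gamma}\Lambda\,d\mu$, which is finite by (H2). Hence each of them is small on all sets on which the other is sufficiently small.

Let $N$ be the number of $\gamma\in\Gamma$ with $\gamma K\cap K\neq\emptyset$. Since $g_t$ commutes with $\Gamma$, the quotient map is at most $N$--to--one on $g_tK$ for every $t$. So the image $E_t$ of $g_tE$ in the quotient satisfies
\[\bar\omega(E_t)\le\omega(g_tE)\le N\bar\omega(E_t),\qquad\holbar(E_t)\le\hol(g_tE)\le N\holbar(E_t).\]
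As $\hol(g_tE)=\hol(E)$, all the assertions follow.
\end{proof}

\section{Expansion statistics}\label{s:expansion}

By \eqref{eq:lip}, a unit foliation has length at most $e^r$ on $\Ball r$. We show that at most points of the ball its length is comparable to this bound.

\begin{definition}[Property P]
For $r\ge1$, let $P_r$ be a probability measure on $\Ball r$. The family $\{P_r\}$ has the \emph{expansion property} (P) if for each $\epsilon>0$ there is $a>0$ such that
\[P_r\{z:|F|_z\le ae^r\}\le\epsilon\]
for all $r\ge1$ and all unit foliations $F$. A measure on $\T$ has property (P) if its normalized restrictions to the balls $\Ball r$ do.
\end{definition}

\subsection{Visual measures}
As in \cite{DDM}, we argue one circle of directions at a time.

\begin{proposition}[Expansion for visual measures]\label{prop:visual}
If $\kappa$ is rotation-invariant, then $\vis(\kappa)$ and the normalized measures $\vis_r(\kappa)$ have property {\rm(P)}.
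\end{proposition}
\begin{proof}
At two distinct points of a circle $\{e^{i\theta}q\}$, the vertical foliations are straight-line foliations of one flat surface in two different directions. A linear map makes these directions vertical and horizontal, so the two foliations fill. Hence, for $F\neq0$, at most one point of each circle satisfies $i(F,V(\cdot))=0$. By rotation-invariance and Fubini's theorem, Lemma~\ref{lem:rare} applies to $\lambda=V_*\kappa$.

Normalize $\kappa$ to have mass one. For a unit foliation $F$, Lemma~\ref{lem:distance}(a) gives
\[\vis_t(\kappa)\{z:|F|_z\le ae^r\}\le e^{ht}\phi_\lambda(ae^{r-t}).\]
Taking $t=r$ proves the claim for spheres. Integrating over $0\le t\le r$ gives
\[\vis(\kappa)\{z\in\Ball r:|F|_z\le ae^r\}\le e^{hr}\int_0^\infty e^{-hu}\phi_\lambda(ae^u)\,du.\]
The integral tends to $0$ with $a$ by dominated convergence, and the whole ball has measure $(e^{hr}-1)/h$.
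\end{proof}

\subsection{Volume estimates}
For the rest of this section $\mu$ is admissible.

\begin{lemma}[Lower bound for balls]\label{lem:lower}
There is $c>0$ with $\mu(\Ball r)\ge ce^{hr}$ for all $r\ge1$.
\end{lemma}
\begin{proof}
Choose a compact set $K_0\subset\QD^{\le1}$ lying over $\Ball1$ with $\hol(K_0)>0$. By Lemma~\ref{lem:compare} there is $\delta>0$ with $\omega(g_tK_0)\ge\delta$ for all $t$. For $t=r-1$, each element of $g_tK_0$ lies over $\Ball r$, and its horizontal foliation $H$ satisfies $|H|_x\le e^{1-t}$ by \eqref{eq:flow} and \eqref{eq:lip}. Hence $\delta\le\mu(\Ball r)\,\Lambda(x)\,e^{h(2-r)}$.
\end{proof}

For $s\ge0$ let $\Ann s=\{z:s-1<d(x,z)\le s\}$. The ball $\Ball r$ is the union of the shells $\Ann{r-j}$ over the integers $0\le j\le r$. The next lemma is the heart of the proof.

\begin{lemma}[Flowing back a shell]\label{lem:shell}
There are $c_0>0$ and a compact set $K\subset\QD^{\le1}$, consisting of pairs $(V,H)\in D\times D$, with the following property. Let $s\geq0$, and let $A\subset\Ann s$ and $E\subset K$ be Borel sets such that $E$ contains every $q\in K$ with $\pi(g_sq)\in A$. Then
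\[\mu(A)\le c_0^{-1}e^{hs}\,\omega(g_sE).\]
\end{lemma}
\begin{proof}
By inner regularity there is a compact set $U\subset D$ of uniquely ergodic foliations with $\thu(U)=2c_0>0$. Choose $b>0$ with $\phi(b)\le c_0$, and put
\[K=\{(V,H)\in D\times U:i(V,H)\ge(b/e)^2\}.\]
This is a compact set of pairs, all of which fill by \eqref{eq:fill}. So it is a compact subset of $\QD$, and it lies in $\QD^{\le1}$ by \eqref{eq:minsky}.

Let $z\in A$. The set $U_z=\{H\in U:i(F_z,H)>b\}$ has measure at least $c_0$. For $H\in U_z$, Lemma~\ref{lem:distance}(a) and \eqref{eq:lip} give $be^{s-1}\le|H|_z\le e^s$. Therefore the differential $q=q_z(e^{-s}H)$ satisfies
\[b/e\le\|q\|^{1/2}\le1.\]
Write $g_{-s}q=(V,H)$. Then $i(V,H)=\|q\|\ge(b/e)^2$, and
\[|V|_x\le e^s|V|_z=\|q\|^{1/2}\le1.\]
Thus $g_{-s}q\in K$, and so $q\in g_sE$. We have shown that the fiber of $g_sE$ over each $z\in A$ contains $q_z(H')$ for all $H'\in e^{-s}U_z$. This set of foliations has measure at least $c_0e^{-hs}$. Integrating over $A$ gives the lemma.
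\end{proof}

\subsection{Admissible measures}

\begin{proposition}[Expansion for admissible measures]\label{prop:admissible}
Every admissible measure has property {\rm(P)}.
\end{proposition}
\begin{proof}
For a unit foliation $F$ and numbers $s\ge0$ and $a>0$, put
\[A=\{z\in\Ann s:|F|_z\le ae^s\},\qquad E=\{(V,H)\in K:i(F,V)\le a\}.\]
Suppose $q=(V,H)\in K$ and $z=\pi(g_sq)\in A$. Then $|V|_z\le e^{-s}$ by \eqref{eq:flow}, so $i(F,V)\le a$ by \eqref{eq:minsky}. Thus Lemma~\ref{lem:shell} applies to $A$ and $E$.

Since $\hol$ is a product, $\hol(E)\le\Lambda(x)\phi(a)$. Lemmas~\ref{lem:shell} and~\ref{lem:compare} therefore give
\[\mu(A)\le\psi(a)e^{hs},\]
where $\psi$ is a bounded function, independent of $F$ and $s$, that tends to $0$ as $a\to0$. Summing over the shells $\Ann{r-j}$, we get
\[\mu\{z\in\Ball r:|F|_z\le ae^r\}\le e^{hr}\sum_{j\ge0}e^{-hj}\psi(ae^j).\]
The series tends to $0$ with $a$ by dominated convergence. Dividing by the bound of Lemma~\ref{lem:lower} proves (P).
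\end{proof}

\section{Statistical hyperbolicity}\label{s:hyp}

\begin{proof}[Proof of Theorems~\ref{thm:balls} and~\ref{thm:spheres}]
In each case the normalized measures $P_r$ have property (P), by Propositions~\ref{prop:visual} and~\ref{prop:admissible}. Let $a$ be the constant that (P) provides for $\epsilon/2$, and choose $y$ and $z$ independently with law $P_r$.

For any fixed unit foliation $F$ we have $e^{d(x,y)}\ge|F|_y$. So $e^{d(x,y)}>ae^r$ with probability at least $1-\epsilon/2$. Given $y$, property (P) for the foliation $F_y$ shows that $|F_y|_z>ae^r$ with probability at least $1-\epsilon/2$. When both events occur, Lemma~\ref{lem:distance}(b) gives
\[e^{d(y,z)}\ge e^{d(x,y)}|F_y|_z>a^2e^{2r}.\]
This is the first conclusion, with $M=2\log(1/a)$. It follows that the mean of $d(y,z)/r$ lies between $(1-\epsilon)(2-M/r)$ and $2$ for large $r$. Since $\epsilon$ is arbitrary, the mean tends to $2$.
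\end{proof}

\section{Thin triangles}\label{s:thin}

Let $\UE\subset\QD$ be the set of differentials both of whose foliations are uniquely ergodic. We say that $q$ is \emph{tangent} to $[x,y]$ if $\pi(q)\in[x,y]$ and $t\mapsto\pi(g_tq)$ runs along this segment toward $y$. The next statement is close to Klarreich's results on limits of Teichm\"uller segments \cite{Kl}. Lemma~\ref{lem:distance} gives a direct proof.

\begin{proposition}[Thinness at uniquely ergodic directions]\label{prop:limit}
Suppose that $q_n\to q\in\UE$ and that $q_n$ is tangent to $[x_n,y_n]$ at $w_n$. Then, for any points $z_n$, the distance from $w_n$ to $[x_n,z_n]\cup[y_n,z_n]$ does not tend to infinity.
\end{proposition}
\begin{proof}
Suppose that it does, and rescale so that $\|q_n\|=1$. The directions of $y_n$ and $x_n$ at $w_n$ are $V(q_n)$ and $H(q_n)$. Passing to a subsequence, assume that the directions $G_n$ of $z_n$ at $w_n$ converge to $G\neq0$. The foliations of $q$ fill, so by symmetry we may assume $i(V(q),G)>0$, and then that $i(V(q_n),G_n)\ge c>0$ for all $n$. Put $s_n=d(w_n,y_n)$ and $t_n=d(w_n,z_n)$; both tend to infinity. Lemma~\ref{lem:distance}(b), with basepoint $w_n$, gives $e^{d(y_n,z_n)}\ge ce^{s_n+t_n}$.

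Let $V_n$ and $H_n$ be the vertical and horizontal foliations of the geodesic line from $z_n$ through $y_n$, each scaled to have length one at $w_n$. By \eqref{eq:flow}, along this line $|V_n|$ decays like $e^{-t}$, $|H_n|$ grows like $e^t$, and their product equals $i(V_n,H_n)$. The numbers $\alpha_n=e^{s_n}|V_n|_{y_n}$ and $\beta_n=e^{t_n}|H_n|_{z_n}$ are at least $1$ by \eqref{eq:lip}. Using \eqref{eq:minsky} at $w_n$, we find
\[1\ge i(V_n,H_n)=|V_n|_{y_n}|H_n|_{z_n}e^{d(y_n,z_n)}\ge c\,\alpha_n\beta_n.\]
So $i(V_n,H_n)\ge c$ and $\alpha_n,\beta_n\le1/c$. By Lemma~\ref{lem:distance}(a),
\[i(V(q_n),V_n)\le e^{-s_n}|V_n|_{y_n}\le e^{-2s_n}/c\longrightarrow0.\]
Along a subsequence, $(V_n,H_n)\to(V,H)$. Unique ergodicity forces $V=V(q)$, and $i(V,H)\ge c$, so the pair $(V,H)$ fills by \eqref{eq:fill}. Hence the points $p_n=\pi(V_n,H_n)$ converge, and $d(w_n,p_n)$ is bounded.

The point $p_n$ lies on the line through $z_n$ and $y_n$. We have $|V_n|_{p_n}=|H_n|_{p_n}\ge\sqrt c$, whereas $|V_n|_{y_n}\le1/c$ and $|H_n|_{z_n}\le1/c$. So $p_n$ overshoots neither end of $[y_n,z_n]$ by more than $\frac32\log(1/c)$. Thus $d(w_n,[y_n,z_n])$ is bounded along the subsequence, a contradiction.
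\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
If the theorem fails, there are segments $I_n\subset[x_n,y_n]$ and points $z_n$ such that $I_n$ has length at least $n$, has $\epsilon$--thick proportion at least $\theta$, and stays at distance at least $n$ from $[x_n,z_n]\cup[y_n,z_n]$. Let $\rho_n$ be the probability measure on $\QD^1/\Gamma$ obtained by spreading unit mass evenly along the tangent vectors of $I_n$. Pass to a subsequence converging to a finite measure $\rho$ against compactly supported continuous functions.

The measure $\rho$ is flow-invariant, because the lengths of the $I_n$ tend to infinity. It is nonzero, because the $\epsilon$--thick part of $\QD^1/\Gamma$ is compact (Mumford) and has $\rho_n$--measure at least $\theta$. By Poincar\'e recurrence, some point in the support of $\rho$ is recurrent in both time directions. By Masur's criterion, a lift $q$ of this point lies in $\UE$. After translating each triangle by an element of $\Gamma$, we obtain tangent vectors $q_n$ of $I_n$ converging to $q$. This contradicts Proposition~\ref{prop:limit}.
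\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expthin}]
Assume $\sigma<1/4$, and let $P_r$ be the normalized restriction of $\mu$ to $\Ball r$. Let $K$ be the set from Lemma~\ref{lem:shell}, and choose $R$ with $\pi(K)\subset\Ball R$. As $\UE$ has full measure, there is a compact set $X\subset(\UE\cap\QD^{\le1})/\Gamma$ whose complement in $\QD^{\le1}/\Gamma$ has $\holbar$--measure less than a small number $\tau$, to be chosen shortly. Call a point of a segment \emph{good} if some tangent differential there projects into $X$. By Proposition~\ref{prop:limit} and compactness, there is $C=C(X)$ such that a good point on a side of any triangle is within $C$ of the other two sides.

Let $E_s$ be the set of $q\in K$ for which the projection of $g_tq$ spends time more than $\sigma s$ outside $X$ during $0\le t\le s$. This set is open in $K$. Invariance of $\hol$ and Markov's inequality give $\hol(E_s)\le N\tau/\sigma$, with $N$ as in the proof of Lemma~\ref{lem:compare}. By that lemma, $\sup_s\omega(g_sE_s)\to0$ as $\tau\to0$. Apply Lemma~\ref{lem:shell} with $E=E_s$ and $A=\Ann s\setminus\pi(g_s(K\setminus E_s))$, sum over shells, and use Lemma~\ref{lem:lower}. For small enough $\tau$ we conclude that, for all $r\ge1$, a set of points $y$ of $P_r$--measure at least $1-\sigma$ satisfies:
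\begin{itemize}
\item[($*$)] there is $x'\in\Ball R$ such that the points of $[x',y]$ that are not good have total length at most $\sigma r$.
\end{itemize}

By Theorem~\ref{thm:balls}, there is $M>0$ such that, with probability at least $1-3\sigma$, both $y$ and $z$ satisfy ($*$) and $d(y,z)\ge2r-M$. Fix such a pair, with $r$ large. Then $d(x,y)\ge r-M$, and every point of $[x',x]\cup[x',z]$ is at distance at least $r-M-R$ from $y$. Put $T=r-M-R-C$.

A good point $w\in[x',y]$ with $u=d(y,w)<T$ is more than $C$ away from $[x',x]\cup[x',z]$. The triangles $x'yx$ and $x'yz$ then show that $w$ is within $C$ of both $[y,x]$ and $[y,z]$. So it is within $2C$ of the point at distance $u$ from $y$ on each of these sides, and those two points are within $4C$ of each other. This holds for a set of $u\in[0,T)$ of measure at least $T-\sigma r$, and the same is true at the vertex $z$.

Since $2T<d(y,z)$, the contributions from $y$ and $z$ do not overlap. The perimeter is at most $4r$, so $\Theta_{4C}(x,y,z)\ge T/r-\sigma$. The lower limit of the mean of $\Theta_{4C}$ is therefore at least $(1-3\sigma)(1-\sigma)\ge1-4\sigma$. Replacing $\sigma$ by $\sigma/4$ finishes the proof.
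\end{proof}

\end{document}
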